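\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\hfill $\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\numberwithin{equation}{section}

\title[Large deviations for rank-based diffusions]{Large deviations for rank-based diffusions with rough, degenerate or singular coefficients}
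\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish a large deviations principle (LDP), with an explicit rate function, for the path of empirical measures of $N$ rank-based diffusions. It is enough that the normalized partial sums of the drifts and of the variances converge uniformly to continuous limits, and that the initial measures converge weakly. This removes the smoothness, ellipticity, density and moment hypotheses from the theorem of Dembo, Shkolnikov, Varadhan and Zeitouni. For bounded coefficients our condition is also necessary. We further allow drifts of order $N$ on individual ranks, and so obtain the LDP for the Atlas model. The main tool is a uniqueness theorem for a possibly degenerate porous medium equation with discontinuous flux and an arbitrary square integrable tilt.
\end{abstract}

\maketitle

\section{Introduction}

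In a rank-based system, the drift and the volatility of each of $N$ particles on the line depend only on its current rank:
\begin{equation}\label{sde}
\dd X_i(t)=b_{r_i(t)}\,\dd t+\sigma_{r_i(t)}\,\dd W_i(t),\qquad i=1,\dots,N .
\end{equation}
Here $r_i(t)$ is the rank of $X_i(t)$ counted from the left (ties are broken by index), and the $W_i$ are independent standard Brownian motions. The constants $b_j=b_j^N\in\rr$ and $\sigma_j=\sigma_j^N>0$ may depend on $N$. Weak existence and uniqueness are due to Bass and Pardoux \cite{BP}. Such systems serve as models of equity markets \cite{Fe,BFK}, the basic example being the \emph{Atlas model}, in which the lowest particle alone receives a drift, of order $N$.

The order statistics $Y_1\le\dots\le Y_N$ of \eqref{sde} form a reflected Brownian motion (see \cite[Section 1.3]{JR} or \cite[Section 7]{DSVZ}). That is, for independent standard Brownian motions $\beta_j$,
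\begin{equation}\label{ranked}
\dd Y_j=b_j\,\dd t+\sigma_j\,\dd\beta_j+\dd L_{j-1}-\dd L_j,\qquad j=1,\dots,N,
\end{equation}
where $L_0=L_N=0$, and each other $L_j$ is continuous, non-decreasing, starts at $0$ and grows only when $Y_j=Y_{j+1}$. By \cite[Theorem 1]{HR}, applied to the spacings, \eqref{ranked} has a unique ordered solution for every continuous driving path, and the solution map is continuous and non-anticipating. We take \eqref{ranked} as the definition of the model, which lets us allow $\sigma_j=0$ as well.

Fix $T>0$ and write $\rr_T=[0,T]\times\rr$. Let $M_1(\rr)$ be the set of probability measures on $\rr$ with the L\'evy--Prokhorov metric, and let $\CC=C([0,T],M_1(\rr))$ carry the uniform metric. We study the $\CC$-valued random variables
\[
\rho^N(t)=\frac1N\sum_{j=1}^N\delta_{Y_j(t)},\qquad t\in[0,T].
\]

Dembo, Shkolnikov, Varadhan and Zeitouni \cite[Theorem 1.4]{DSVZ} proved the LDP for $\{\rho^N\}$ when $b_j=b(j/N)$ and $\sigma_j=\sigma(j/N)$. They require that $b$ and $(\sigma^2)'$ be Lipschitz, that $\sigma$ be bounded away from zero, and that the measures $\rho^N(0)$ have bounded second moments and converge to a law with a density in $L^q$ for some $q>1$. To our knowledge this has remained the most general LDP for the dynamics with rank-dependent volatility. More is known about the law of large numbers (LLN). After the work \cite{Sh}, Jourdain and Reygner \cite{JR} obtained it for continuous $b$ and $\sigma$ with $u\mapsto\int_0^u\sigma^2$ strictly increasing, and i.i.d.\ integrable initial positions. Jettkant \cite{Je} recently found the mean-field limit of the Atlas model; see \cite{CDSS} and the references in \cite{Je} for the infinite Atlas model.

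We prove the LDP in a setting that contains those of \cite{DSVZ,JR,Je}. The coefficients enter only through their partial sums
\[
\Sigma_N(u)=\frac1{2N}\sum_{j\le Nu}\sigma_j^2,\qquad B_N(u)=\frac1N\sum_{j\le Nu}b_j,\qquad u\in[0,1].
\]
Throughout, $N$ may be restricted to an infinite subset of $\nn$.

\begin{asmp}\label{asmp}
(a) $\Sigma_N$ converges pointwise, hence uniformly, to a continuous function $\Sigma$.

\noindent (b) The functions $B_N$ are uniformly bounded. There are a lower semicontinuous $B:[0,1]\to\rr$ with finite one-sided limits everywhere, and an at most countable set $D\subset[0,1]$ containing its discontinuities, with the following property. For each $u\in[0,1]$ we have $\liminf B_N(u_N)\ge B(u)$ whenever $u_N\to u$. Moreover, $B_N(u_N)\to B(u)$ for some such sequence if $u\in D$, and for every such sequence if $u\notin D$.

\noindent (c) The measures $\rho^N(0)$ are deterministic and converge weakly to some $\rho_0\in M_1(\rr)$. If $0\in D$, then also $\int x_-\,\dd\rho^N(0)\to\int x_-\,\dd\rho_0<\infty$. If $1\in D$, the same holds with $x_+$.
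\end{asmp}

The principal case is that of $B_N$ converging uniformly to a continuous $B$. Then (b) holds with $D=\emptyset$, and (c) asks for weak convergence only. The set $D$ accommodates a total drift of order $N$ carried by $o(N)$ ranks.

We identify $\gamma\in\CC$ with its path of distribution functions $R(t,x)=\gamma(t)((-\infty,x])$. Subscripts $t$ and $x$ denote distributional derivatives on $(0,T)\times\rr$. In particular, $m_\gamma:=\Sigma(R)_x$ is a finite non-negative measure.

\begin{definition}\label{defJ}
For Borel $S:\rr_T\to[0,1]$ put $\DD S=S_t+B(S)_x-\Sigma(S)_{xx}$, and let
\[
I(\gamma)=\sup_{\psi\in C_c^\infty((0,T)\times\rr)}\Big[\langle\DD R,\psi\rangle-\int\psi^2\,\dd m_\gamma\Big].
\]
By the Riesz theorem, $I(\gamma)<\infty$ if and only if $\DD R=-h_\gamma m_\gamma$ for some $h_\gamma\in L^2(m_\gamma)$. In that case
\begin{equation}\label{Iformula}
I(\gamma)=\frac14\int h_\gamma^2\,\dd m_\gamma=:\frac14\int_{\rr_T}\frac{\big(R_t+B(R)_x-\Sigma(R)_{xx}\big)^2}{\Sigma(R)_x}.
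\end{equation}
Set $\wt J(\gamma)=I(\gamma)$ if
\begin{equation}\label{bc}
\gamma(0)=\rho_0,\qquad \lim_{x\to-\infty}B(R(t,x))=B(0),\quad \lim_{x\to\infty}B(R(t,x))=B(1)\quad\text{for a.e. }t,
\end{equation}
and $\wt J(\gamma)=\infty$ otherwise. Set $J(\gamma)=J_{\rho_0}(\gamma)=\wt J(\gamma)$ if this value is finite and
\begin{equation}\label{ent}
\DD(R\wedge c)+h_\gamma\,\Sigma(R\wedge c)_x\ge0\qquad\text{for all }c\in(0,1),
\end{equation}
and $J(\gamma)=\infty$ otherwise.
\end{definition}

The limits in \eqref{bc} are automatic at an endpoint where $B$ is continuous. Where $B$ jumps, they say that the support of $\gamma(t)$ is bounded on that side. The inequalities \eqref{ent} are entropy conditions in the sense of Kruzhkov \cite{Kr} and Vol'pert--Hudjaev \cite{VH}. Here is our main result.

\begin{thm}\label{main}
Under Assumption \ref{asmp}, the sequence $\{\rho^N\}$ satisfies the LDP on $\CC$ with speed $N$ and good rate function $J$. If $\Sigma$ is strictly increasing and $B$ is continuous on the open interval $(0,1)$, then $J=\wt J$.
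\end{thm}

\begin{rmk}\label{examples}
\upshape
(i) Let $b\in L^1[0,1]$ and $\sigma\in L^2[0,1]$, and let $b_j,\sigma_j^2$ be the averages of $b,\sigma^2$ over $[\frac{j-1}N,\frac jN]$. Then the LDP holds for every $\rho_0$. If $\sigma\ne0$ a.e., the rate of any path starting at $\rho_0$ is simply $I(\gamma)$. For Riemann integrable $b,\sigma$ one may use the values at $j/N$ instead. Since rate functions are unique, $J$ equals the rate function of \cite{DSVZ} under the hypotheses of that paper.

(ii) The coefficients need not vary slowly with the rank. If $(b_j,\sigma_j^2)_{j\ge1}$ is an integrable i.i.d.\ sequence, then $B$ and $\Sigma$ are linear for almost every realization. The rate function is then that of independent Brownian motions with drift $\ev b_1$ and variance $\ev\sigma_1^2$.

(iii) In the Atlas model $\sigma_j=1$ and $b_j=\alpha N\mathbf 1_{\{j=1\}}$ with $\alpha>0$. Thus $\Sigma(u)=u/2$, $B=\alpha\mathbf 1_{(0,1]}$ and $D=\{0\}$. Writing $\ell(t)=\inf\operatorname{supp}\gamma(t)$, we obtain, in the sense of \eqref{Iformula},
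\[
J(\gamma)=\frac12\int_{\rr_T}\frac{\big(R_t-\frac12R_{xx}+\alpha\,\delta_{\ell(t)}\big)^2}{R_x}
\]
if $\gamma(0)=\rho_0$ and $\ell(t)>-\infty$ for a.e.\ $t$, and $J(\gamma)=\infty$ otherwise.

(iv) In general \eqref{ent} cannot be omitted. For $\Sigma=0$, $B(u)=u^2/2$ and $\rho_0=\delta_0$, the path $\gamma(t)=\delta_{t/2}$ has $\wt J(\gamma)=0$ and $J(\gamma)=\infty$.
\end{rmk}

We record three consequences. The first is the LLN.

\begin{cor}\label{LLN}
Under Assumption \ref{asmp}, $\rho^N$ converges almost surely to the unique $\gamma\in\CC$ that satisfies \eqref{bc}, $\DD R=0$, and $\DD(R\wedge c)\ge0$ for all $c\in(0,1)$.
\end{cor}

\noindent\textbf{Proof.} These conditions describe the zeros of $J$, and by Theorem \ref{pde} below there is exactly one. As $J$ is good, $\rho^N$ lies outside any given neighborhood of this zero with exponentially small probability. Now apply the Borel--Cantelli lemma. \ep

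The second shows that the partial sums are the right objects on which to place hypotheses.

\begin{cor}\label{iff}
Suppose that $\sup_{N,j}\sigma_j^N<\infty$.

\noindent (a) If $\sup_N\frac1N\sum_j|b_j^N|<\infty$, then every sequence of values of $N$ tending to infinity has a subsequence along which Assumption \ref{asmp}(a),(b) holds.

\noindent (b) If $\sup_{N,j}|b_j^N|<\infty$, then an LDP with speed $N$ holds for every weakly convergent sequence of deterministic initial measures if and only if $\Sigma_N$ and $B_N$ converge pointwise.
\end{cor}

The third concerns random initial positions, and relies on $\rho_0$ being arbitrary in Theorem \ref{main}. By Sanov's theorem it applies to i.i.d.\ positions with any law, $I_0$ being the relative entropy.

\begin{cor}\label{random}
Let Assumption \ref{asmp}(a),(b) hold with $0,1\notin D$. Suppose that the $\rho^N(0)$ are independent of the Brownian motions and satisfy the LDP with speed $N$ and good rate function $I_0$. Then $\{\rho^N\}$ satisfies the LDP with good rate function $I_0(\gamma(0))+J_{\gamma(0)}(\gamma)$.
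\end{cor}

One may ask whether the same rate function governs every array of coefficients whose partial sums converge in some sense. It does not.

\begin{prop}\label{sharp}
Theorem \ref{main} becomes false after any one of the following changes to Assumption \ref{asmp}: dropping the continuity of the pointwise limit $\Sigma$ in (a); replacing (b) by weak convergence in $L^2[0,1]$ of uniformly bounded $B_N$ to a smooth $B$; dropping the convergence of moments in (c).
\end{prop}

We do not determine the large deviations when $\Sigma$ jumps, that is, when $o(N)$ ranks carry a total variance of order $N$. Nor do we consider the empirical measure of the trajectories of the named particles.

The LDP for mean-field diffusions interacting through their drifts goes back to Dawson and G\"artner \cite{DG}. In \cite{DSVZ} the lower bound is proved for smooth paths, and is extended to all paths of finite rate by means of parabolic regularity. Such regularity is not available here. We use instead the weak convergence method \cite{BD,DE}, which was applied to mean-field systems with continuous coefficients in \cite{BDF}. From Fehrman and Gess \cite{FG} we take the strategy of proving uniqueness for the tilted equation at every tilt of finite cost. Entropy inequalities for limits of rank-based systems appear in \cite{Jo,SY}, and the general theory of entropy solutions of degenerate parabolic equations is developed in \cite{Ca}. Our uniqueness proof uses the monotonicity of $R$ in $x$. It compares the convex primitives of two solutions after an infimal convolution, a device familiar from viscosity solutions \cite{CIL}.

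To state the result, let $\HH=L^2([0,T]\times\rr_+)$, with norm $\|\cdot\|$. For $\kappa\in\HH$ put
\[
H(t,u)=\int_0^{\Sigma(u)}\kappa(t,q)\,\dd q,\qquad G(t,u)=B(u)+H(t,u).
\]
We call $\gamma\in\CC$ a \emph{weak solution with tilt $\kappa$} if it satisfies \eqref{bc} and
\begin{equation}\label{tilt}
R_t+G(t,R)_x=\Sigma(R)_{xx}.
\end{equation}
We call it an \emph{entropy solution} if, in addition,
\begin{equation}\label{tiltent}
(R\wedge c)_t+G(t,R\wedge c)_x\ge\Sigma(R\wedge c)_{xx}\qquad\text{for all }c\in(0,1).
\end{equation}

\begin{thm}\label{pde}
Let $\Sigma,B,\rho_0$ be as in Assumption \ref{asmp}. For each $\kappa\in\HH$ there is a unique entropy solution $\Sol(\kappa)=\Sol_{\rho_0}(\kappa)$. The map $\Sol:\HH\to\CC$ is sequentially continuous for the weak topology of $\HH$, and jointly so in $(\rho_0,\kappa)$ if $0,1\notin D$. If $\Sigma$ is strictly increasing and $B$ is continuous on $(0,1)$, then $\Sol(\kappa)$ is also the only weak solution.
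\end{thm}

\section{Outline: proofs of Theorems \ref{main} and \ref{pde}}

We derive both theorems from three propositions, proved in Sections \ref{sec_rate}--\ref{sec_limit}. The first two are analytic and the third is probabilistic. The remaining statements of the introduction are proved in Section \ref{sec_cor}.

\begin{prop}\label{rate}
For every $\gamma\in\CC$, with the convention $\min\emptyset=\infty$,
\begin{align*}
\wt J(\gamma)&=\min\{\tfrac14\|\kappa\|^2:\ \gamma\text{ is a weak solution with tilt }\kappa\},\\
J(\gamma)&=\min\{\tfrac14\|\kappa\|^2:\ \gamma\text{ is an entropy solution with tilt }\kappa\}.
\end{align*}
\end{prop}

\begin{prop}\label{unique}
Two weak solutions with the same tilt coincide in each of the following cases:
(i) both are entropy solutions;
(ii) $\Sigma$ is strictly increasing and $B$ is continuous on $(0,1)$.
\end{prop}

We realize all systems on one space, using a single sequence $\beta_1,\beta_2,\dots$ of Brownian motions. A \emph{control} is an $\HH$-valued random variable $\kappa_N$ such that $t\mapsto\kappa_N(t,\cdot)$ is progressively measurable. Given a control, set
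\[
H_N(t,u)=\int_0^{\Sigma_N(u)}\kappa_N(t,q)\,\dd q,\qquad G_N(t,u)=B_N(u)+H_N(t,u).
\]
Let $\bar\rho^N$ be the path of empirical measures of the solution to \eqref{ranked}, started from $\rho^N(0)$, with $b_j$ replaced by $N[G_N(t,\frac jN)-G_N(t,\frac{j-1}N)]$.

\begin{prop}\label{limit}
Under Assumption \ref{asmp}, for any sequence of controls the following holds on an event of probability one. Along every subsequence for which $\kappa_N$ converges weakly in $\HH$ to some $\kappa$, the paths $\bar\rho^N$ are relatively compact in $\CC$, and each limit point is an entropy solution with tilt $\kappa$.
\end{prop}

Here the subsequence and $\kappa$ may depend on the sample point.

\medskip
\noindent\textbf{Proof of Theorem \ref{pde}.} Proposition \ref{limit} with $\kappa_N=\kappa$ gives existence, and Proposition \ref{unique} gives both uniqueness claims. Consequently, on the event of Proposition \ref{limit} and along any subsequence,
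\begin{equation}\label{conv}
\kappa_N\to\kappa\text{ weakly}\quad\Longrightarrow\quad\bar\rho^N\to\Sol(\kappa).
\end{equation}
For continuity, let $\kappa^{(n)}\to\kappa$ weakly and $\nu_n\to\rho_0$, where $\nu_n=\rho_0$ unless $0,1\notin D$. For each $n$ take initial measures satisfying Assumption \ref{asmp}(c) with limit $\nu_n$, using the given ones if $\nu_n=\rho_0$. By \eqref{conv} we can choose $N_n>N_{n-1}$ so that the system with $N_n$ particles and control $\kappa^{(n)}$ is within $1/n$ of $\Sol_{\nu_n}(\kappa^{(n)})$ with probability at least $1-2^{-n}$. Along $(N_n)$ these systems satisfy Assumption \ref{asmp} with limit $\rho_0$, so they converge a.s.\ to $\Sol_{\rho_0}(\kappa)$ by \eqref{conv}. Hence $\Sol_{\nu_n}(\kappa^{(n)})\to\Sol_{\rho_0}(\kappa)$. \ep

\noindent\textbf{Proof of Theorem \ref{main}.} By Proposition \ref{rate}, the set $\{J\le a\}$ is the image under $\Sol$ of the ball $\{\|\kappa\|^2\le4a\}$. It is therefore compact by Theorem \ref{pde}. The same two results give $J=\wt J$ in the stated case. By \cite[Theorem 1.2.3]{DE}, the LDP follows once we show that, for all $F\in C_b(\CC)$,
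\begin{equation}\label{laplace}
\Psi_N:=-\frac1N\log\ev e^{-NF(\rho^N)}\longrightarrow\Psi:=\inf_\CC(F+J)=\inf_{\kappa\in\HH}\big[F(\Sol(\kappa))+\tfrac14\|\kappa\|^2\big].
\end{equation}
The Bou\'e--Dupuis formula \cite{BD} states that, for a bounded Borel functional $f$ of $\beta=(\beta_1,\dots,\beta_N)$,
\[
-\log\ev e^{-f(\beta)}=\inf_v\ev\Big[f\Big(\beta+\int_0^\cdot v\,\dd t\Big)+\frac12\int_0^T|v|^2\,\dd t\Big],
\]
where $v$ ranges over square integrable processes that are progressively measurable for the filtration of $\beta$. Thus
\begin{equation}\label{BD}
\Psi_N=\inf_v\ev\Big[F(\rho^{N,v})+\frac1{2N}\int_0^T|v|^2\,\dd t\Big],
\end{equation}
where $\rho^{N,v}$ corresponds to the drifts $b_j+\sigma_jv_j(t)$ in \eqref{ranked}. Let $\Delta_j=[\Sigma_N(\frac{j-1}N),\Sigma_N(\frac jN))$, an interval of length $\sigma_j^2/(2N)$.

Choose $v$ within $1/N$ of the infimum in \eqref{BD}. Define $\kappa_N(t,q)=2v_j(t)/\sigma_j$ for $q\in\Delta_j$, and $\kappa_N=0$ elsewhere. Then $\rho^{N,v}=\bar\rho^N$ and $\frac14\|\kappa_N\|^2\le\frac1{2N}\int|v|^2\dd t$. Almost surely,
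\[
\liminf_{N}\big[F(\bar\rho^N)+\tfrac14\|\kappa_N\|^2\big]\ge\Psi .
\]
Indeed, if the left side is finite, it is attained along a subsequence on which $\kappa_N$ converges weakly. We then apply \eqref{conv} and the weak lower semicontinuity of the norm. Fatou's lemma now yields $\liminf\Psi_N\ge\Psi$.

Conversely, fix $\kappa\in\HH$. Set $v_j(t)=N\sigma_j^{-1}\int_{\Delta_j}\kappa(t,q)\,\dd q$ if $\sigma_j>0$, and $v_j=0$ otherwise. Then $\rho^{N,v}=\bar\rho^N$ for the control $\kappa_N=\kappa$, and $\frac1{2N}\int|v|^2\dd t\le\frac14\|\kappa\|^2$ by Cauchy--Schwarz. From \eqref{conv} and \eqref{BD} we get $\limsup\Psi_N\le F(\Sol(\kappa))+\frac14\|\kappa\|^2$. This proves \eqref{laplace}. \ep

\section{Proof of Proposition \ref{rate}}\label{sec_rate}

We begin with a lemma on primitives of $R$, which is also used in the next two sections. Fix a smooth probability density $\varphi_0$ supported in $[0,1]$.

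\begin{lemma}\label{pot}
Let $\gamma\in\CC$, and let $g$ be a Borel function on $\rr_T$ with $|g(t,x)|\le\bar g(t)$ for some $\bar g\in L^1[0,T]$. Suppose that $V\in C(\rr_T)$, that each $V(t,\cdot)$ is a primitive of $R(t,\cdot)$, and that for all $t\in[0,T]$ and $\varphi\in C_c^\infty(\rr)$,
\begin{equation}\label{Veq}
\int_\rr\big(V(t,x)-V(0,x)\big)\varphi\,\dd x=-\int_0^t\!\!\int_\rr\big(\Sigma(R)\varphi'+g\varphi\big)\,\dd x\,\dd s .
\end{equation}
Then the following hold.

\noindent (a) As $|x|\to\infty$, uniformly in $t$,
\[
V(t,x)-V(0,x)+\int_0^t\!\!\int_\rr g(s,x+y)\varphi_0(y)\,\dd y\,\dd s\longrightarrow0 .
\]
(b) For a.e.\ $x$, the function $\Lambda(t,x)=V(t,x)-V(0,x)+\int_0^tg(s,x)\,\dd s$ is continuous and non-decreasing in $t$. Moreover, $m_\gamma=\Lambda(\dd t,x)\,\dd x$.

\noindent (c) For a.e.\ $t$, the function $\Sigma(R(t,\cdot))$ is continuous.
\end{lemma}

\noindent\textbf{Proof.} (a) The set $\{\gamma(t):t\in[0,T]\}$ is compact, hence tight. So $R(t,x)$ tends to its limits at $\pm\infty$ uniformly in $t$. Take $\varphi=\varphi_0(\cdot-x)$ in \eqref{Veq}. As $|x|\to\infty$, the oscillation of $V(t,\cdot)-V(0,\cdot)$ on $[x,x+1]$ tends to zero uniformly in $t$. So does $\int\Sigma(R)\varphi'$, because $\int\varphi'=0$.

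(b) Identity \eqref{Veq} says that $m_\gamma([0,t]\times\dd x)=\Lambda(t,x)\,\dd x$ for every $t$. Hence, for a.e.\ $x$, the continuous function $\Lambda(\cdot,x)$ is non-decreasing along the rationals, and so on $[0,T]$. The two measures in (b) agree on rectangles.

(c) By (b), $V(t,x)+\int_0^t\bar g$ is non-decreasing in $t$ for a.e.\ $x$, and by continuity for all $x$. Consider the Legendre transform
\begin{equation}\label{U}
U(t,c)=\sup_{x\in\rr}\,[cx-V(t,x)] .
\end{equation}
For $c\in(0,1)$, tightness confines the supremum to a compact interval independent of $t$. Thus $U(\cdot,c)$ is continuous. It has bounded variation, since $U(t,c)-\int_0^t\bar g$ is non-increasing. For rationals $0<c<c'<1$, the function
\[
\xi_{c,c'}(t)=\frac{U(t,c')-U(t,c)}{c'-c}
\]
is therefore continuous and of bounded variation. By Banach's indicatrix theorem, $\{t:\xi_{c,c'}(t)=x\}$ is finite for a.e.\ $x$. The measure $\Lambda(\dd t,x)$ has no atoms, so by (b) the graph of $\xi_{c,c'}$ is $m_\gamma$-null. Hence, for a.e.\ $t$, the function $\Sigma(R(t,\cdot))$ jumps at none of the countably many points $\xi_{c,c'}(t)$.

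On the other hand, suppose that $\Sigma(R(t,\cdot))$ jumps at $x$. Since $\Sigma$ is continuous, there are rationals with $R(t,x-)<c<c'<R(t,x)$. For both $c$ and $c'$ the supremum in \eqref{U} is attained at $x$, so $x=\xi_{c,c'}(t)$. \ep

For $\kappa\in\HH$ we always choose a Borel version with $\kappa(t,\cdot)\in L^2(\rr_+)$ for every $t$. Then
\begin{equation}\label{Hmod}
|H(t,u)-H(t,u')|\le\|\kappa(t,\cdot)\|_2\,|\Sigma(u)-\Sigma(u')|^{1/2},
\end{equation}
so $|G(t,u)|\le\bar g(t):=\|B\|_\infty+\Sigma(1)^{1/2}\|\kappa(t,\cdot)\|_2$, which is integrable.

Every weak solution $\gamma$ has a \emph{potential}, meaning a function $V$ as in Lemma \ref{pot} with $g=G(t,R)$ and $V(0,x)=\int_0^xR(0,y)\,\dd y$. To construct it, put $V(t,x)=\int_0^xR(t,y)\,\dd y+a(t)$ and choose the continuous function $a$, with $a(0)=0$, so that \eqref{Veq} holds for $\varphi=\varphi_0$. If $\varphi$ is the derivative of a test function, \eqref{Veq} follows from \eqref{tilt} and the continuity of $\gamma$. Every test function is such a derivative plus a multiple of $\varphi_0$.

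\medskip
\noindent\textbf{Proof of Proposition \ref{rate}.} Let $P=\Sigma(R)$, and let $y(t,q)=\inf\{x:P(t,x)\ge q\}$ for $0<q<\Sigma(1)$. Then $y(t,q)\le x$ if and only if $q\le P(t,x)$. Hence, for $c\in(0,1]$, the map $y(t,\cdot)$ sends Lebesgue measure on $(0,\Sigma(c))$ to the measure with distribution function $\Sigma(R(t,\cdot)\wedge c)$. Suppose that $\kappa\in\HH$ and a Borel function $h$ are related by
\begin{equation}\label{kh}
\kappa(t,q)=h(t,y(t,q))\qquad\text{for a.e. }(t,q)\in[0,T]\times(0,\Sigma(1)).
\end{equation}
Then, for all $c\in(0,1]$,
\begin{equation}\label{kh2}
H(t,R\wedge c)_x=h\,\Sigma(R\wedge c)_x,\qquad \int h^2\,\dd m_\gamma=\int_0^T\!\!\int_0^{\Sigma(1)}\kappa^2\,\dd q\,\dd t .
\end{equation}
So \eqref{tilt} is equivalent to $\DD R=-h\,m_\gamma$. When this holds, \eqref{tiltent} is equivalent to \eqref{ent}.

If $\wt J(\gamma)<\infty$, define $\kappa$ by \eqref{kh} with $h=h_\gamma$, and let $\kappa=0$ for $q\ge\Sigma(1)$. Then $\frac14\|\kappa\|^2=\wt J(\gamma)$ and $\gamma$ is a weak solution with tilt $\kappa$. It is an entropy solution if $J(\gamma)<\infty$.

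Conversely, let $\gamma$ be a weak solution with tilt $\kappa$. By Lemma \ref{pot}(c), for a.e.\ $t$ we have $P(t,y(t,q))=q$ for all $q$. Thus \eqref{kh} holds with $h(t,x)=\kappa(t,P(t,x))$, and \eqref{kh2} gives $\wt J(\gamma)\le\frac14\|\kappa\|^2$. If $\gamma$ is an entropy solution, then \eqref{ent} holds too, so $J(\gamma)=\wt J(\gamma)$. \ep

\section{Proof of Proposition \ref{unique}}\label{sec_unique}

Let $\gamma,\gamma^\star$ be the two solutions, with distribution functions $R,R^\star$ and potentials $V,V^\star$. By symmetry it suffices to show that $V^\star\le V$. In Step 1 we open small gaps in $\gamma$ at finitely many quantiles, and the entropy inequalities make the result a supersolution. In Step 2 we bound the $L^p$ norm of the excess of $V^\star$ over this supersolution, and in Step 3 we let $p\to\infty$. Fix $\eta,\theta>0$.

\step{1} We construct $\wh V\in C(\rr_T)$, convex in $x$ with right derivative $\wh R\in[0,1]$, such that
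\begin{equation}\label{super}
0\le V-\wh V\le\theta,\qquad \wh V_t\ge\Sigma(\wh R)_x-G(t,\wh R).
\end{equation}
In case (ii), take $\wh V=V$.

In case (i), choose $n\ge1$ and $0=c_0<c_1<\dots<c_{n+1}=1$ so that both $B$ and $\Sigma$ have oscillation at most $\eta$ on each open interval $(c_i,c_{i+1})$. This is possible because $B$ has one-sided limits everywhere. With $\epsilon=\theta/n$, put
\[
\wh V(t,x)=V(t,x-n\epsilon)+\sum_{i=1}^n\int_{x-i\epsilon}^{x-(i-1)\epsilon}\big(R(t,y)\wedge c_i\big)\,\dd y .
\]
Since $V(t,x-\theta)\le\wh V(t,x)\le V(t,x)$, the first claim in \eqref{super} holds.

Write $r_i=R(t,x-i\epsilon)$, so that $r_0\ge\dots\ge r_n$. For any $f:[0,1]\to\rr$ we claim that
\begin{equation}\label{layers}
\begin{split}
f(\wh R(t,x))&=f(r_n)+\sum_{i=1}^n\big[f(r_{i-1}\wedge c_i)-f(r_i\wedge c_i)\big]\\
&=f(r_0\wedge c_1)+\sum_{i=1}^n\big[f(r_i\wedge c_{i+1})-f(r_i\wedge c_i)\big].
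\end{split}
\end{equation}
The two right sides are rearrangements of each other. Let $k$ be the largest $i\in\{1,\dots,n\}$ with $r_i>c_i$, or $k=0$ if there is none. In the second line the terms with $i>k$ vanish, and the others telescope to $f(r_k\wedge c_{k+1})$. For $f(u)=u$, the first line holds by the definition of $\wh V$. Hence $\wh R=r_k\wedge c_{k+1}$, and \eqref{layers} follows for all $f$.

The second line with $f(u)=u$ shows that $\wh R$ is non-decreasing in $x$. Also, let $y_i=\inf\{y:R(t,y)\ge c_i\}$. For $x\in[y_i+(i-1)\epsilon,\,y_i+i\epsilon)$ we have $r_{i-1}\ge c_i>r_i$, so $k=i-1$. Therefore
\begin{equation}\label{plateau}
\wh R(t,\cdot)=c_i\ \text{ on an interval of length }\epsilon,\qquad i=1,\dots,n .
\end{equation}
Finally, let $\mu_i=(R\wedge c_i)_t+G(t,R\wedge c_i)_x-\Sigma(R\wedge c_i)_{xx}$, which is non-negative by \eqref{tiltent}. Use $V_t=\Sigma(R)_x-G(t,R)$ and the first line of \eqref{layers} for $f=\Sigma$ and $f=G(t,\cdot)$. With $*$ denoting convolution in $x$, this gives
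\[
\wh V_t-\Sigma(\wh R)_x+G(t,\wh R)=\sum_{i=1}^n\mu_i*\mathbf 1_{[(i-1)\epsilon,\,i\epsilon]}\ge0 ,
\]
which completes the proof of \eqref{super}.

\step{2} Put $w=V^\star-\wh V$ and $z=(w-2\theta)_+$. Then $z(0,\cdot)=0$. By Lemma \ref{pot}(a), \eqref{bc} and dominated convergence, $V^\star-V\to0$ as $|x|\to\infty$, uniformly in $t$. So $z$ is supported in $[0,T]\times[-K,K]$ for some $K$. By \eqref{super},
\[
w_t\le F_x+g,\qquad F:=\Sigma(R^\star)-\Sigma(\wh R),\quad g:=G(t,\wh R)-G(t,R^\star).
\]
Moreover, $Q:=F\cdot(R^\star-\wh R)\ge0$, since $\Sigma$ is non-decreasing.

Let a superscript $\delta$ denote mollification in $x$. For each $x$, the continuous function $w^\delta(t,x)-\int_0^t(F^\delta_x+g^\delta)(s,x)\,\dd s$ is non-increasing in $t$. For $p\ge3$, the function $\phi(r)=(r-2\theta)_+^p$ is non-decreasing and $C^2$. The chain rule, followed by an integration by parts in $x$, gives
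\[
\int\phi(w^\delta(t,x))\,\dd x\le\int_0^t\!\!\int\big[\phi'(w^\delta)g^\delta-\phi''(w^\delta)w^\delta_xF^\delta\big]\,\dd x\,\dd s .
\]
Let $\delta\downarrow0$. Since $w_x=R^\star-\wh R$ and $F$ are bounded and $|g|\le2\bar g$, dominated convergence yields
\[
e_p(t):=\int z(t,x)^p\,\dd x\le p\int_0^t\!\!\int z^{p-1}g_p\,\dd x\,\dd s,\qquad g_p:=g-\frac{(p-1)Q}{1+\sup z}.
\]
Let $a_p(s)$ be the positive part of the average of $g_p(s,\cdot)$ under the probability measure proportional to $z(s,x)^{p-1}\dd x$. Set $a_p(s)=0$ if $z(s,\cdot)\equiv0$. Then $0\le a_p\le2\bar g$, and by H\"older's inequality
\[
e_p(t)\le E(t):=p\,(2K)^{1/p}\int_0^ta_p\,e_p^{1-1/p}\,\dd s .
\]
For any $\delta>0$, the derivative of $(E+\delta)^{1/p}$ is thus at most $(2K)^{1/p}a_p$. It follows that $e_p(t)^{1/p}\le(2K)^{1/p}\int_0^Ta_p\,\dd s$. Letting $p\to\infty$, the reverse Fatou lemma gives
\begin{equation}\label{supz}
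\sup_{\rr_T}z\le\int_0^T\limsup_{p\to\infty}a_p(s)\,\dd s .
\end{equation}

\step{3} We show that, for every $s$,
\begin{equation}\label{ap}
\limsup_{p\to\infty}a_p(s)\le\eta+\sqrt\eta\,\|\kappa(s,\cdot)\|_2 .
\end{equation}
We may assume that $z(s,\cdot)\not\equiv0$, and we drop $s$ from the notation. The set $M$ of maximizers of $w$ is non-empty and compact. As $p\to\infty$, the measures defining $a_p$ concentrate on any given neighborhood of $M$. Since $g_p\le2\bar g$, it is enough to bound $g_p$ near $M$.

At any $x_0\in M$ we have
\begin{equation}\label{nested}
\wh R(x_0-)\le R^\star(x_0-)\le R^\star(x_0)\le\wh R(x_0),\qquad 0<R^\star(x_0-),\quad R^\star(x_0)<1 .
\end{equation}
The first chain comes from the signs of the one-sided derivatives of $w$ at $x_0$. If $R^\star(x_0-)=0$, then $w$ is non-increasing on $(-\infty,x_0]$, which is impossible because $z(x_0)>0$ and $z$ has compact support. The value $R^\star(x_0)=1$ is excluded in the same way.

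\smallskip
\emph{Case (ii).} By \eqref{nested} and compactness, on some neighborhood of $M$ the function $R^\star$ takes values in a compact subset of $(0,1)$. As $G(s,\cdot)$ is continuous on $(0,1)$, there is $\delta>0$ such that $g\le\eta$ at the points of this neighborhood where $|R^\star-\wh R|\le\delta$. Where $|R^\star-\wh R|>\delta$, strict monotonicity of $\Sigma$ bounds $Q$ below by a positive constant. Hence $g_p\le\eta$ on the neighborhood for all large $p$, and \eqref{ap} follows.

\smallskip
\emph{Case (i).} Suppose first that $M$ has positive Lebesgue measure. Since $(z/\max z)^{p-1}\to\mathbf 1_M$, the weighted averages of $g$ converge to the average of $g$ over $M$. The latter is zero, because $R^\star-\wh R=w_x=0$ a.e.\ on $M$. As $g_p\le g$, we get $a_p\to0$.

Suppose next that $M$ is a null set, and let $x_0\in M$. We claim that $[R^\star(x_0-),R^\star(x_0)]$ contains none of $c_1,\dots,c_n$. If it contained $c_i$, then by \eqref{nested} both convex functions $V^\star(x)-c_ix$ and $\wh V(x)-c_ix$ would be minimal at $x_0$. The second is also minimal throughout the interval in \eqref{plateau}. So $w\ge w(x_0)$ on that interval, which contradicts $M$ being null.

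By \eqref{nested} we conclude that $[R^\star(x_0-),R^\star(x_0)]\subset(c_i,c_{i+1})$ for some $0\le i\le n$. Thus $R^\star\in(c_i,c_{i+1})$ near $x_0$. Furthermore $\wh R(x_0-)<c_{i+1}$ and $\wh R(x_0)>c_i$, so \eqref{plateau} and monotonicity give $\wh R\in[c_i,c_{i+1}]$ on $(x_0-\epsilon,x_0+\epsilon)$. Near $x_0$, lower semicontinuity of $B$ therefore yields
\[
B(\wh R)\le\sup_{(c_i,c_{i+1})}B\le B(R^\star)+\eta .
\]
Together with \eqref{Hmod}, this shows that $g_p\le g\le\eta+\sqrt\eta\,\|\kappa(s,\cdot)\|_2$ near each point of $M$. This proves \eqref{ap}.

\smallskip
Combining \eqref{super}, \eqref{supz} and \eqref{ap}, we obtain $V^\star-V\le w\le2\theta+\eta T+\sqrt{\eta T}\,\|\kappa\|$. Since $\eta$ and $\theta$ are arbitrary, $V^\star\le V$. \ep

\section{Proof of Proposition \ref{limit}}\label{sec_limit}

Step 1 removes the martingale terms, after which the argument is deterministic. Step 2 extracts a limit. Steps 3 and 4 establish \eqref{bc} and identify the limiting flux; they are needed only when $D\ne\emptyset$. Step 5 gives the entropy inequalities.

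In this section $Y_j$ denotes the controlled particles and $R_N$ the distribution functions of $\bar\rho^N$. Put
\[
V_N(t,x)=\frac1N\sum_{j=1}^N(x-Y_j(t))_+-\int y_-\,\dd\rho^N(0).
\]
Then $V_N(t,\cdot)$ is a primitive of $R_N(t,\cdot)$, and $V_N(0,0)=0$. Its Legendre transform, defined as in \eqref{U}, satisfies
\begin{equation}\label{UN}
U_N\big(t,\tfrac kN\big)=\frac1N\sum_{j\le k}Y_j(t)+\int y_-\,\dd\rho^N(0),\qquad k=0,\dots,N .
\end{equation}

\step{1} Let $f\in C^2(\rr)$ have a bounded derivative, and let $c=k/N$ with $1\le k\le N$. We apply It\^o's formula to $\frac1N\sum_{j\le k}f(Y_j)$. The terms in $\dd L_j$ with $j<k$ cancel, because $Y_j=Y_{j+1}$ on the support of $\dd L_j$. Writing $\dd_x$ for Stieltjes integration in $x$, we get
\begin{align*}
\dd\,\frac1N\sum_{j\le k}f(Y_j)={}&\Big[\int f'\,\dd_xG_N(t,R_N\wedge c)+\int f''\,\dd_x\Sigma_N(R_N\wedge c)\Big]\dd t\\
&-\frac1Nf'(Y_k)\,\dd L_k+\dd M^f_{N,k},
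\end{align*}
where $M^f_{N,k}=\frac1N\sum_{j\le k}\int_0^\cdot\sigma_jf'(Y_j)\,\dd\beta_j$. The formula is exact also when particles coincide, since their coefficients add up to the jumps of $G_N(t,R_N\wedge c)$ and $\Sigma_N(R_N\wedge c)$.

We have $\langle M^f_{N,k}\rangle(T)\le2T\|f'\|_\infty^2\Sigma_N(1)/N$. The exponential martingale inequality, a union bound over $k$ and the Borel--Cantelli lemma show that a.s.
\begin{equation}\label{mart}
\max_{k\le N}\ \sup_{t\le T}|M^f_{N,k}(t)|\longrightarrow0 .
\end{equation}
Fix a countable family $\TT$ of non-negative functions in $C_c^\infty(\rr)$, such that every non-negative test function is a $C^2$-limit of members of $\TT$ supported in a common compact set. We work on the event where \eqref{mart} holds for
\[
f(y)=\int(x-y)_+\varphi(x)\,\dd x,\qquad f(y)=\int_y^\infty\varphi(x)\,\dd x,\qquad f(y)=y,
\]
for all $\varphi\in\TT$. These three choices, the first with $k=N$, give
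\begin{align}
\int V_N\varphi\,\dd x\,\Big|_s^t&=-\int_s^t\!\!\int\big[\Sigma_N(R_N)\varphi'+G_N(r,R_N)\varphi\big]\dd x\,\dd r+o(1),\label{I1}\\
\int(R_N\wedge c)\varphi\,\dd x\,\Big|_s^t&\ge\int_s^t\!\!\int\big[\Sigma_N(R_N\wedge c)\varphi''+G_N(r,R_N\wedge c)\varphi'\big]\dd x\,\dd r+o(1),\label{I2}\\
U_N(t,c)-U_N(s,c)&\le\int_s^tG_N(r,c)\,\dd r+o(1).\label{I3}
\end{align}
The errors are uniform in $s\le t$ and in $c\in\{0,\frac1N,\dots,1\}$.

Fix a sample point in this event and a subsequence along which $\kappa_N\to\kappa$ weakly. It suffices to find a further subsequence along which $\bar\rho^N$ converges to an entropy solution.

\step{2} The functions $t\mapsto\|G_N(t,\cdot)\|_\infty$ are bounded in $L^2[0,T]$. So the left side of \eqref{I1} is at most $C_\varphi|t-s|^{1/2}+o(1)$ in absolute value. The $V_N$ are $1$-Lipschitz in $x$. Taking $\varphi\in\TT$ concentrated near a given $x$, we deduce that
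\[
\lim_{\delta\downarrow0}\limsup_N\sup_{|t-s|\le\delta}|V_N(t,x)-V_N(s,x)|=0 .
\]
By the Arzel\`a--Ascoli theorem, along a subsequence $V_N$ converges locally uniformly on $\rr_T$ to a continuous function $V$, convex in $x$. Let $R$ be its right derivative in $x$. By convexity,
\begin{equation}\label{RNconv}
R_N(t_N,x)\to R(t,x)\quad\text{if }t_N\to t\text{ and }R(t,\cdot)\text{ is continuous at }x.
\end{equation}
In particular $R_N\to R$ a.e., and $R(0,\cdot)$ is the distribution function of $\rho_0$.

If $c_N\to c$, then $\Sigma_N(R_N\wedge c_N)\to\Sigma(R\wedge c)$ a.e.\ and boundedly. Moreover, for every bounded Borel $\psi$ with compact support in $\rr_T$,
\begin{equation}\label{Hconv}
\iint\psi\,H_N(t,R_N\wedge c_N)\,\dd x\,\dd t\longrightarrow\iint\psi\,H(t,R\wedge c)\,\dd x\,\dd t .
\end{equation}
Indeed, the left side is the inner product of $\kappa_N$ with the function
\[
(t,q)\longmapsto\int\psi(t,x)\mathbf 1_{\{q<\Sigma_N(R_N(t,x)\wedge c_N)\}}\,\dd x,
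\]
which converges strongly in $\HH$.

Passing to a further subsequence, let $B_N(R_N)$ converge weakly-$*$ in $L^\infty(\rr_T)$ to a bounded Borel function $\bar B$. By Assumption \ref{asmp}(b) and Fatou's lemma,
\begin{equation}\label{Bbar}
\bar B\ge B(R)\ \text{ a.e.},\qquad \bar B=B(R)\ \text{ a.e.\ on }\{R\notin D\}.
\end{equation}
The limit of \eqref{I1} is \eqref{Veq} with $g=\bar B+H(t,R)$. It holds for $\varphi\in\TT$, and so for all test functions by density and linearity. Taking $\varphi=\varphi_0(\cdot-x)$, we see that $V(t,x)-V(0,x)$ is bounded on $\rr_T$. Hence each $R(t,\cdot)$ has limits $0$ and $1$ at $\mp\infty$, and is the distribution function of some $\gamma(t)\in M_1(\rr)$. Continuity of $V$ and convexity give $\gamma\in\CC$, and \eqref{RNconv} gives $\bar\rho^N\to\gamma$ in $\CC$. In particular, Lemma \ref{pot} applies to $\gamma$, $V$ and $g$.

\step{3} For each $c\in[0,1]$ choose $c_N\to c$ with $B_N(c_N)\to B(c)$. Since $B_N$ is a step function, we may take $c_N\in\{0,\frac1N,\dots,1\}$. Then $\int_s^tG_N(r,c_N)\,\dd r\to\int_s^tG(r,c)\,\dd r$. With $U$ as in \eqref{U}, we prove \eqref{bc} together with the following claim: for every $c\in D$,
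\begin{equation}\label{E}
t\longmapsto U(t,c)-\int_0^tG(r,c)\,\dd r\quad\text{is finite and non-increasing.}
\end{equation}

If $0<c<1$, then for large $N$ the suprema defining $U_N(t,c_N)$ and $U(t,c)$ are attained in a fixed compact interval. So $U_N(t,c_N)\to U(t,c)$, and \eqref{E} follows from \eqref{I3}.

Now let $c\in D\cap\{0,1\}$. Below, $\lim_x$ means the limit as $x\to-\infty$ if $c=0$, and as $x\to\infty$ if $c=1$. By \eqref{UN}, $U_N(0,0)=\int y_-\,\dd\rho^N(0)$ and $U_N(0,1)=\int y_+\,\dd\rho^N(0)$. The same formulas with $\rho_0$ give $U(0,0)$ and $U(0,1)$. Hence $U_N(0,c)\to U(0,c)<\infty$ by Assumption \ref{asmp}(c). The function $U_N(0,\cdot)$ is convex and $U_N(0,\frac12)$ is bounded, so $\limsup U_N(0,c_N)\le U(0,c)$. Directly from the definition of the Legendre transform, $U(t,c)\le\liminf U_N(t,c_N)$. Thus \eqref{I3} with $s=0$ yields
\[
U(t,c)-U(0,c)\le\int_0^tG(r,c)\,\dd r .
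\]
In the other direction, $U(t,c)=\lim_x[cx-V(t,x)]$. By Lemma \ref{pot}(a), \eqref{Bbar} and the lower semicontinuity of $B$,
\begin{align*}
U(t,c)-U(0,c)&=\lim_x\int_0^t\!\!\int g(r,x+y)\varphi_0(y)\,\dd y\,\dd r\\
&\ge\int_0^t\big[\lim_xB(R(r,x))+H(r,c)\big]\,\dd r\ \ge\ \int_0^tG(r,c)\,\dd r .
\end{align*}
The inner limit exists because $R(r,\cdot)$ is monotone and $B$ has one-sided limits. Equality must therefore hold throughout. This gives \eqref{E}, and also $\lim_xB(R(r,x))=B(c)$ for a.e.\ $r$. At an endpoint outside $D$, the last identity holds by continuity of $B$. So \eqref{bc} is proved.

\step{4} We show that $\bar B=B(R)$ a.e. By \eqref{Bbar}, it suffices to fix $c\in D$ and prove that $\bar B\le B(c)$ a.e.\ on $\{R=c\}$. Up to a Lebesgue null set, $\{R=c\}$ is the Borel set
\[
A=\{(t,x):R(t,\cdot)=c\text{ on a neighborhood of }x\},
\]
and clearly $m_\gamma(A)=0$. By Lemma \ref{pot}(b), for a.e.\ $x$ the measure $\Lambda(\dd t,x)$ vanishes on the section $A_x=\{t:(t,x)\in A\}$.

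Fix such an $x$. At a.e.\ $t\in A_x$ the pointwise derivative of $\Lambda(\cdot,x)$ is zero, so that of $V(\cdot,x)$ equals $-\bar B(t,x)-H(t,c)$. By \eqref{E}, at a.e.\ $t$ the derivative of $U(\cdot,c)$ exists and is at most $B(c)+H(t,c)$. The function
\[
t\longmapsto V(t,x)+U(t,c)-cx
\]
is non-negative and vanishes on $A_x$. Its derivative is therefore zero at every point of $A_x\cap(0,T)$ where it exists. Hence $0\le B(c)-\bar B(t,x)$ for a.e.\ $t\in A_x$, as required.

Thus \eqref{Veq} holds with $g=G(t,R)$. Differentiating it in $t$ and $x$ gives \eqref{tilt}, so $\gamma$ is a weak solution.

\step{5} The functions $B_N(R_N)-B(R)$ tend to zero weakly-$*$, and their negative parts tend to zero a.e.\ and boundedly. So $B_N(R_N)\to B(R)$ in $L^1_{loc}(\rr_T)$. Fix $c\in(0,1)$, and take $c_N$ as in Step 3. Then also
\[
B_N(R_N\wedge c_N)\to B(R\wedge c)\quad\text{in }L^1_{loc}(\rr_T).
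\]
Indeed, at a.e.\ point of $\{R<c\}$ the left side eventually equals $B_N(R_N)$, and at a.e.\ point of $\{R>c\}$ it eventually equals $B_N(c_N)$. On $\{R=c\}$ it equals one of these two, and both converge to $B(c)$ locally in measure.

Using this and \eqref{Hconv}, we pass to the limit in \eqref{I2} and obtain
\[
\int(R\wedge c)\varphi\,\dd x\,\Big|_s^t\ge\int_s^t\!\!\int\big[\Sigma(R\wedge c)\varphi''+G(r,R\wedge c)\varphi'\big]\dd x\,\dd r .
\]
This holds for all $s\le t$ and $\varphi\in\TT$, hence for all non-negative test functions $\varphi$. Given a non-negative $\psi\in C_c^\infty((0,T)\times\rr)$, apply it on each interval $[t_i,t_{i+1}]$ of a partition of $[0,T]$, with $\varphi=\psi(t_i,\cdot)$. Summing by parts and refining the partition gives \eqref{tiltent}. \ep

\section{Proofs of Corollaries \ref{iff}, \ref{random} and Proposition \ref{sharp}}\label{sec_cor}

\noindent\textbf{Proof of Corollary \ref{iff}.} (a) We have $|\Sigma_N(u)-\Sigma_N(u')|\le C(|u-u'|+\frac1N)$. So along a subsequence $\Sigma_N$ converges uniformly to a Lipschitz function.

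Write $B_N=B_N^+-B_N^-$, where $B_N^\pm$ are formed from the positive and negative parts of the $b_j$. By Helly's theorem we may assume that $B_N^\pm$ converge pointwise to monotone functions $B^\pm$. Let $D$ be the set of points at which $B^+$ or $B^-$ is discontinuous. By monotonicity, $B_N(u_N)\to B^+(u)-B^-(u)$ whenever $u_N\to u\notin D$.

By the compactness of $\Gamma$-convergence \cite[Theorem 8.5]{DM}, along a further subsequence there is a lower semicontinuous $B$ such that $\liminf B_N(u_N)\ge B(u)$ for all $u_N\to u$, with convergence for some such sequence. Using these sequences at finitely many points, we see that the variation of $B$ is at most $\sup_N\frac1N\sum_j|b_j|$. So $B$ has one-sided limits. Finally, $B^+(u-)-B^-(u+)\le B(u)\le B^+(u+)-B^-(u-)$, with the obvious reading at $0$ and $1$. Hence $B$ is continuous off $D$.

(b) Now $B_N$ satisfies the same estimate as $\Sigma_N$. Pointwise convergence is thus uniform, with Lipschitz limits, and Theorem \ref{main} applies with $D=\emptyset$.

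Conversely, assume the LDP, and let $(\Sigma,B)$ and $(\Sigma^\circ,B^\circ)$ be two subsequential uniform limits. It suffices to show that they agree. Fix $\rho_0$. By Theorem \ref{main} and uniqueness of the rate function \cite[Lemma 4.1.4]{DZ}, the two pairs define the same $J$. Its zero solves both limiting equations, so
\[
\big[(B-B^\circ)(R)\big]_x=\big[(\Sigma-\Sigma^\circ)(R)\big]_{xx}.
\]
By continuity in $t$ this holds at $t=0$, as an identity of distributions in $x$. Let $\Phi$ be the standard normal distribution function, and put $E=(B-B^\circ)\circ\Phi$ and $S=(\Sigma-\Sigma^\circ)\circ\Phi$. Choosing $R(0,x)=\Phi(\lambda x)$ gives $E'=\lambda S''$, for both $\lambda=1$ and $\lambda=2$. So $E'=S''=0$. Both $E$ and $S$ tend to zero at $-\infty$, hence vanish identically. \ep

\noindent\textbf{Proof of Corollary \ref{random}.} By Proposition \ref{rate}, each level set of the proposed rate function is the image of a set $\{(\nu,\kappa):I_0(\nu)+\frac14\|\kappa\|^2\le a\}$ under $(\nu,\kappa)\mapsto\Sol_\nu(\kappa)$. That set is sequentially compact for the weak topologies, so the level set is compact by Theorem \ref{pde}.

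Fix $F\in C_b(\CC)$, and write $\Psi_N(\nu)$ and $\Psi(\nu)$ for the two sides of \eqref{laplace} with initial measure $\nu$. Both are bounded by $\|F\|_\infty$. We have shown that $\Psi_N(\nu_N)\to\Psi(\nu)$ whenever $N$-point empirical measures $\nu_N$ converge to $\nu$, along any subsequence. Every $\nu$ is such a limit, so a diagonal argument shows that $\Psi$ is continuous.

Given $a,\eta>0$, compactness of $\{I_0\le a\}$ now provides an open neighborhood of this set on which $|\Psi_N-\Psi|\le\eta$ for all large $N$. The probability that $\rho^N(0)$ falls outside it is at most $e^{-aN+o(N)}$. Since $a$ and $\eta$ are arbitrary, $\ev e^{-NF(\rho^N)}=\ev e^{-N\Psi_N(\rho^N(0))}$ has the same exponential rate as $\ev e^{-N\Psi(\rho^N(0))}$. By Varadhan's lemma \cite[Theorem 4.3.1]{DZ},
\[
-\frac1N\log\ev e^{-NF(\rho^N)}\longrightarrow\inf_\nu\,[I_0(\nu)+\Psi(\nu)]=\inf_\gamma\big[F(\gamma)+I_0(\gamma(0))+J_{\gamma(0)}(\gamma)\big].
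\]
The LDP follows as in the proof of Theorem \ref{main}. \ep

\noindent\textbf{Proof of Proposition \ref{sharp}.} If $\rho^N\to\gamma$ in probability, then the rate function of any LDP for $\{\rho^N\}$ vanishes at $\gamma$. In each case we give an example with $J(\gamma)>0$.

For the first two cases, let $B(u)=u(1-u)$ and consider, for $n\ge3$, the pairs
\begin{align*}
\text{(a)}&\quad\Sigma^{(n)}(u)=u+\min\{1,n(u-\tfrac12)_+\},&&B^{(n)}=B;\\
\text{(b)}&\quad\Sigma^{(n)}(u)=u,&&B^{(n)}(u)=B(u)\big(1+\tfrac12\sin(2\pi nu)\big).
\end{align*}
Let $\nu_n$ have the quantile function $u\mapsto\int_{1/2}^u\dd\Sigma^{(n)}/B^{(n)}$. Its distribution function satisfies $\Sigma^{(n)}(R)_x=B^{(n)}(R)$. So the constant path $\nu_n$ is a weak solution with tilt $0$ for the pair $(\Sigma^{(n)},B^{(n)})$, and by Theorem \ref{pde} it is the entropy solution.

Choose coefficients with $(\Sigma_N,B_N)=(\Sigma^{(n)},B^{(n)})$ at the points $k/N$, and initial measures converging to $\nu_n$. For fixed $n$, Corollary \ref{LLN} shows that $\rho^N$ converges to the constant path $\nu_n$. In both cases $\nu_n$ converges to a limit $\nu$, described below. Letting $n=n(N)=o(N)$ grow slowly enough, we obtain systems that converge in probability to the constant path $\nu$.

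In case (a), $\Sigma_N(u)\to\Sigma(u)=u+\mathbf 1_{\{u>1/2\}}$ pointwise, and $\nu$ has the quantile function $\log\frac u{1-u}+4\cdot\mathbf 1_{\{u>1/2\}}$. The function $\Sigma(R)$ is piecewise smooth and jumps at $x=4$. So $\DD R$ contains the derivative of a Dirac mass and is not a measure. Hence $I(\nu)=\infty$.

In case (b), $B_N\to B$ weakly in $L^2[0,1]$. The mean of $(1+\frac12\sin)^{-1}$ over a period is $2/\sqrt3$, so $\nu$ has the quantile function $\frac2{\sqrt3}\log\frac u{1-u}$. Then $R_x=\frac{\sqrt3}2B(R)$, and $\DD R=(1-\frac{\sqrt3}2)B(R)_x\ne0$. Hence $I(\nu)>0$.

For the last case, take the Atlas model of Remark \ref{examples}(iii). Start one particle at $-N^2$ and all the others at $0$, so that $\rho_0=\delta_0$. With probability tending to one, the lowest particle meets no other by time $T$. Until such a meeting the others are independent Brownian motions. So $\rho^N$ converges in probability to the path of centered normal laws with variance $t$. This path violates \eqref{bc}, and therefore $J=\infty$ there. \ep

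\end{document}
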